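\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2.7cm,right=2.7cm,textheight=24cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\dN}{\mathbb{N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Magnetic Dirichlet and Neumann eigenvalues]{Short proofs of inequalities
between magnetic Dirichlet and Neumann eigenvalues on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

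\subjclass{35P15, 81Q10}
\keywords{magnetic Laplacian, convex domain, Dirichlet and Neumann eigenvalues,
magnetic translations}

\begin{abstract}
We give short proofs of two inequalities of Lotoreichik between the Neumann
eigenvalues $\mu_k^b$ and the Dirichlet eigenvalues $\lambda_k^b$ of the
Laplacian with a constant magnetic field on a bounded convex domain. In the
plane, $\mu_{k+1}^b\le\lambda_k^b$ follows from a single trial function with
separated variables and the concavity of the chord length. In space,
$\mu_{k+2}^b\le\lambda_k^b$ follows by counting real rather than complex
dimensions. The second argument requires neither the symmetry of the domain nor
the simplicity of the eigenvalue assumed in the original theorem.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the comparison of the Dirichlet and
Neumann spectra of the magnetic Laplacian on convex domains. Without a magnetic
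field, the Neumann eigenvalues $\mu_k$ and the Dirichlet eigenvalues $\lambda_k$
of a bounded Lipschitz domain in $\dR^d$, $d\ge2$, satisfy
$\mu_{k+1}<\lambda_k$ by the work of Friedlander~\cite{Fr91} and
Filonov~\cite{Fi05}. For convex domains, Levine and Weinberger~\cite{LW86}
obtained $\mu_{k+d}\le\lambda_k$.

For a constant magnetic field, Frank and Laptev~\cite{FL10} proved the analogue
of Filonov's inequality in space. In the plane they compared the two counting
functions at the Landau levels. Lotoreichik~\cite{L25} then obtained the index
shift one for convex planar domains, and the index shift two for simple
Dirichlet eigenvalues of convex bodies with a half-turn symmetry. We reprove
both of his theorems and remove the two extra hypotheses from the second.

\subsection{Main results}
Let $\Omega\subset\dR^d$, $d\in\{2,3\}$, be a bounded convex domain and let
$b>0$. We take $\bA(x)=(0,bx_1)$ if $d=2$ and $\bA(x)=(0,bx_1,0)$ if $d=3$, and
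write
\[
  D=(D_1,\dots,D_d):=\nabla-\ii\bA,\qquad
  L:=-\sum_{j=1}^dD_j^2=-\Delta+2\ii bx_1\p_2+b^2x_1^2 .
\]
The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\Omega)$. The quadratic
form $\|Du\|^2$ defines the magnetic Dirichlet Laplacian when taken on
$H^1_0(\Omega)$, and the magnetic Neumann Laplacian when taken on $H^1(\Omega)$.
Both have discrete spectrum. Their eigenvalues, listed increasingly with
multiplicity, are $\lambda_k^b(\Omega)$ and $\mu_k^b(\Omega)$, respectively.

The first statement is \cite[Theorem~1.1]{L25}.

\begin{thm}\label{thm:1}
For every bounded convex domain $\Omega\subset\dR^2$, every $b>0$ and every
$k\in\dN$,
\[
  \mu_{k+1}^b(\Omega)\le\lambda_k^b(\Omega).
\]
\end{thm}

The second statement contains \cite[Theorem~1.2]{L25}, where $\Omega$ is required
to be invariant under $x\mapsto(-x_1,-x_2,x_3)$ and $\lambda_k^b(\Omega)$ is
required to be simple. Whether these hypotheses are needed was left open there.

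\begin{thm}\label{thm:2}
For every bounded convex domain $\Omega\subset\dR^3$, every $b>0$ and every
$k\in\dN$,
\[
  \mu_{k+2}^b(\Omega)\le\lambda_k^b(\Omega).
\]
\end{thm}

The proofs in~\cite{L25} differentiate a Dirichlet eigenfunction on a convex
polygon or polyhedron. They rest on $H^2$-regularity in non-smooth convex
domains, an integration by parts identity special to polyhedra, unique
continuation, and a semicontinuity theorem for Neumann eigenvalues.

Our proof of Theorem~\ref{thm:1} needs none of these tools. The extra trial
function is $e^{\ii\xi x_2}f(x_1)$, where $f$ solves an ordinary differential
equation and vanishes on the two sides of the vertical strip circumscribed about
$\Omega$. The required energy bound is a one-dimensional integration by parts,
valid on every convex domain.

For Theorem~\ref{thm:2} we apply all three generators of magnetic translations
to a Dirichlet eigenfunction. Convexity bounds the energy of the \emph{real}
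linear combinations of the resulting functions. Three real dimensions are enough
to raise the index by two, so the cross term for which the symmetry is needed
in~\cite{L25} never has to be computed. All computations involve only functions
that are smooth up to the boundary.

\subsection{Overview of the literature}
Adjoining a solution of the eigenvalue equation to the first $k$ Dirichlet
eigenfunctions is Filonov's method~\cite{Fi05}. Frank and Laptev~\cite{FL10}
pointed out that an integrated energy bound on this solution suffices, and
produced such solutions at the Landau levels by averaging. The concavity of the
chord length is a familiar tool for Neumann eigenvalues; see Payne and
Weinberger~\cite{PW60}. For $b=0$, our inequality~\eqref{eq:concave} reduces to
one used by Benguria, Levitin and Parnovski~\cite[Section~4]{BLP09}.

Derivatives of a Dirichlet eigenfunction serve as trial functions in the work of
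Payne~\cite{P55} and of Levine and Weinberger~\cite{LW86}. The derivatives $\p_2$
and $\p_3$ used in~\cite{L25} are two of the three generators of the magnetic
translation group~\cite{Z64}. Lemma~\ref{lem:convex} is a magnetic version of a
classical inequality for second derivatives on convex domains;
cf.~\cite[Section~3.1]{Gr}. The passage from smooth to general convex domains
follows the plan of~\cite{LW86} and~\cite[Appendix~A]{L25}, with a dilation
identity supplying the estimate near the boundary. We have not seen the strip
trial function or the count of real dimensions used for this problem before.

For $b=0$, a different method of Rohleder~\cite{R23,R26} gives
$\mu_{k+2}<\lambda_k$ on bounded simply connected planar Lipschitz domains. We do
not address the magnetic counterpart of that inequality.

\subsection*{Structure of the paper}
Section~\ref{sec:pre} contains a counting lemma, used for both theorems, and an
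integral inequality, used only for the second. Sections~\ref{sec:1}
and~\ref{sec:2} contain the proofs of Theorems~\ref{thm:1} and~\ref{thm:2} and
can be read independently.

\section{Preliminaries}\label{sec:pre}

\subsection{The min-max principle and real trial spaces}
By the min-max principle, $\lambda_k^b(\Omega)$ does not increase when $\Omega$
is enlarged. Moreover,
\begin{equation}\label{eq:minmax}
  \mu_{n+1}^b(\Omega)\|z\|^2\le\|Dz\|^2
\end{equation}
for every $z\in H^1(\Omega)$ orthogonal to the first $n$ Neumann eigenfunctions.

\begin{lem}\label{lem:count}
Let $k,m\in\dN$ and $\lambda=\lambda_k^b(\Omega)$. Suppose that
$\cW\subset H^1(\Omega)$ is a real-linear subspace of real dimension $2m-1$ and
that each $w\in\cW\setminus\{0\}$ satisfies
\begin{equation}\label{eq:trial}
  Lw=\lambda w\ \text{ in }\Omega,\qquad w\notin H^1_0(\Omega),\qquad
  \|Dw\|^2\le\lambda\|w\|^2 .
\end{equation}
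Then $\mu_{k+m}^b(\Omega)\le\lambda$.
\end{lem}

\begin{proof}
Put $Q[u,w]:=(Du,Dw)-\lambda(u,w)$ and $Q[u]:=Q[u,u]$. Let $\cL$ be the complex
span of the first $k$ Dirichlet eigenfunctions, so that $Q\le0$ on $\cL$. For
$w\in\cW$, the equation $Lw=\lambda w$ gives $Q[u,w]=0$ for
$u\in C_0^\infty(\Omega)$, and hence for $u\in H_0^1(\Omega)$. Therefore
\[
  Q[u+w]=Q[u]+Q[w]\le0,\qquad u\in\cL,\ w\in\cW .
\]
Since $\cL\cap\cW=\{0\}$, the space $\cL+\cW$ has real dimension $2k+2m-1$.
Orthogonality to the first $k+m-1$ Neumann eigenfunctions amounts to $2k+2m-2$
real linear conditions, so some non-zero $z\in\cL+\cW$ meets all of them.
By~\eqref{eq:minmax},
$\mu_{k+m}^b(\Omega)\|z\|^2\le\|Dz\|^2\le\lambda\|z\|^2$.
\end{proof}

\subsection{Integration by parts in smooth convex domains}
We call $\Omega$ a \emph{smooth convex domain} if it is bounded, non-empty and of
the form $\{\rho<0\}$ with a convex $\rho\in C^\infty(\dR^d)$. Critical points of
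$\rho$ are global minima, so $\nabla\rho\ne0$ on $\p\Omega$. Thus $\nabla\rho$ is
an outward normal, and each $v\in C^\infty(\ov\Omega)$ vanishing on $\p\Omega$
factors as $v=\rho g$ with $g\in C^\infty(\ov\Omega)$.

For $p\in\dR^d$ write $\p_p=p\cdot\nabla$. An operator $X=\p_p-\ii\varphi$ with a
smooth real function $\varphi$ obeys the product rules
\begin{equation}\label{eq:leibniz}
  \p_p(\ov u\,z)=\ov{Xu}\,z+\ov u\,Xz,\qquad X(\rho g)=(\p_p\rho)g+\rho Xg .
\end{equation}

\begin{lem}\label{lem:convex}
Let $\Omega$ be a smooth convex domain, and let $X=\p_p-\ii\varphi$ and
$Y=\p_q-\ii\psi$ be two commuting operators of this form. If
$v\in C^\infty(\ov\Omega)$ vanishes on $\p\Omega$, then
\[
  \|XYv\|^2\le\Re\,(X^2v,Y^2v).
\]
\end{lem}

\begin{proof}
Consider the real vector field
\[
  F:=\Re\big(\ov{Yv}\,XYv-\ov{Xv}\,Y^2v\big)\,p
    +\Re\big(\ov{Xv}\,XYv-\ov{Yv}\,X^2v\big)\,q .
\]
When its divergence is computed by the first rule in~\eqref{eq:leibniz}, the
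third derivatives cancel because $XY=YX$, and there remains
\[
  \operatorname{div}F=2|XYv|^2-2\Re\big(X^2v\,\ov{Y^2v}\big).
\]
So it suffices to show that $F\cdot\nabla\rho\le0$ at each $x\in\p\Omega$. Fix
such a point, write $v=\rho g$, and define the constants $s:=\p_p\rho(x)$ and
$t:=\p_q\rho(x)$. The operator $T:=sY-tX$ is of the same form as $X$ and $Y$, with
direction $\tau:=sq-tp$, and $\p_\tau\rho(x)=0$. At $x$, the second rule
in~\eqref{eq:leibniz} gives
\[
  Xv=sg,\qquad Yv=tg,\qquad
  T^2v=(\p_\tau^2\rho)g+2(\p_\tau\rho)Tg+\rho T^2g=(\p_\tau^2\rho)g .
\]
Hence, at $x$,
\[
  F\cdot\nabla\rho=\Re\big[\ov g\,(2stXYv-s^2Y^2v-t^2X^2v)\big]
  =-\Re\big(\ov g\,T^2v\big)=-|g|^2\,\p_\tau^2\rho\le0,
\]
since $\rho$ is convex.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:1}

Put $\lambda=\lambda_k^b(\Omega)$. By Lemma~\ref{lem:count} with $m=1$, it is
enough to find one function $w\in H^1(\Omega)$ with the
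properties~\eqref{eq:trial}. Let $I=(\alpha,\beta)$ be the projection of $\Omega$
onto the $x_1$-axis.

\smallskip
\noindent\emph{Step 1: a solution on the circumscribed strip.}
For $\xi\in\dR$, let $E(\xi)$ be the lowest Dirichlet eigenvalue of
$-\frac{\mathrm{d}^2}{\mathrm{d}t^2}+(\xi-bt)^2$ on $I$. Since $I$ is bounded, $E$
is continuous and tends to infinity as $|\xi|\to\infty$. If
$u\in C_0^\infty(\Omega)$ and $\hat u(t,\xi)$ is its unitary Fourier transform in
the second variable, then
\[
  \|Du\|^2=\int_\dR\int_I\big(|\p_t\hat u|^2+(\xi-bt)^2|\hat u|^2\big)\dd t\dd\xi
  \ge(\min E)\,\|u\|^2 .
\]
Thus $\min E\le\lambda_1^b(\Omega)\le\lambda$, and we can choose $\xi$ with
$E(\xi)=\lambda$. The corresponding ground state $f\in C^\infty(\ov I)$ satisfies
\[
  f''=\big((\xi-bt)^2-\lambda\big)f,\qquad f>0\ \text{ on }I,\qquad
  f(\alpha)=f(\beta)=0 .
\]
Set $w(x):=e^{\ii\xi x_2}f(x_1)$. Then $w\in C^\infty(\ov\Omega)$ and
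$Lw=\lambda w$. Also $w\notin H_0^1(\Omega)$, because $w$ has no zeros on the
non-empty relatively open set $\{x\in\p\Omega\colon x_1\in I\}$.

\smallskip
\noindent\emph{Step 2: the energy bound.}
For $t\in I$, let $\ell(t)$ be the length of the chord $\Omega\cap\{x_1=t\}$. As
$\Omega$ is convex, $\ell$ is concave. Put $h:=f^2$. We have
\[
  |Dw|^2-\lambda|w|^2=(f')^2+\big((\xi-bx_1)^2-\lambda\big)f^2=(f')^2+ff''
  =\tfrac12h''(x_1).
\]
Integrating over $\Omega$, and then twice by parts, we obtain
\begin{equation}\label{eq:concave}
  \|Dw\|^2-\lambda\|w\|^2=\frac12\int_I\ell\,h''\dd t
  =\frac12\int_I h\dd\ell'\le0,
\end{equation}
where the last integral is a Stieltjes integral with respect to the
non-increasing right derivative $\ell'$. To justify the integration by parts,
carry it out on $[\alpha+\eps,\beta-\eps]$. At the endpoints of this interval
$h=O(\eps^2)$ and $h'=O(\eps)$, while $|\ell'|\le\eps^{-1}\sup\ell$ because $\ell$
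is concave and positive. The boundary terms $\ell h'-\ell'h$ are therefore
$O(\eps)$. So $w$ satisfies~\eqref{eq:trial}, and the theorem is proved.\qed

\section{Proof of Theorem~\ref{thm:2}}\label{sec:2}

Put $\lambda=\lambda_k^b(\Omega)$. We use two standard facts about the elliptic
operator $L$. On a bounded domain with $C^\infty$ boundary, its Dirichlet and
Neumann eigenfunctions are smooth up to the boundary~\cite[Chapter~4]{McL}. On
any open set, distributional solutions of $Lu=\lambda u$ are
real-analytic~\cite[Theorem~8.6.1]{H}.

In the first two steps, $\Omega=\{\rho<0\}$ is a smooth convex domain and
$v=\rho g$ is any Dirichlet eigenfunction with eigenvalue $\lambda$.

\smallskip
\noindent\emph{Step 1: magnetic translations.}
For $a=(a_1,a_2,a_3)\in\dR^3$ define
\[
  K_a:=\p_a-\ii ba_1x_2 .
\]
This operator obviously commutes with $D_1=\p_1$ and $D_3=\p_3$. It also commutes
with $D_2=\p_2-\ii bx_1$, since $[K_a,D_2]=-\ii ba_1+\ii ba_1=0$. Hence
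$LK_av=\lambda K_av$. Applying Lemma~\ref{lem:convex} with $X=D_j$ and $Y=K_a$ and
summing over $j$, we get
\[
  \|DK_av\|^2\le-\Re\,(Lv,K_a^2v)=-\lambda\Re\,(v,K_a^2v)=\lambda\|K_av\|^2 .
\]
The last equality is an integration by parts, with no boundary term because
$v=0$ on $\p\Omega$.

\smallskip
\noindent\emph{Step 2: the dimension count.}
Suppose that $K_av\in H_0^1(\Omega)$ for some $a\neq0$. At a point of $\p\Omega$
where $a\cdot x$ is maximal we have $\p_a\rho>0$. Let $B$ be a ball centred at
this point on which $\p_a\rho>0$. Since $K_av=(\p_a\rho)g$ on $\p\Omega$, the
function $g$ vanishes on $B\cap\p\Omega$, and so do $v$ and $\nabla v$. The
extension of $v$ by zero then solves $Lu=\lambda u$ in the connected open set
$\Omega\cup B$ and vanishes on $B\setminus\ov\Omega$. Analyticity forces $v=0$, a
contradiction.

Consequently, $\cW:=\{K_av\colon a\in\dR^3\}$ has real dimension three and its
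non-zero elements satisfy~\eqref{eq:trial}. Lemma~\ref{lem:count} with $m=2$
proves the theorem for smooth convex domains.

\smallskip
\noindent\emph{Step 3: arbitrary convex domains.}
A translation changes $\bA$ by a constant vector, which a gauge transformation
removes, so we may assume that $0\in\Omega$. The Minkowski functional
$\gamma(x):=\inf\{t>0\colon x\in t\Omega\}$ is convex and Lipschitz. Given
$\eps\in(0,1)$, mollification yields a smooth convex $\gamma_\eps$ with
$|\gamma_\eps-\gamma|\le\eps/2$. Then $U:=\{\gamma_\eps<1+\eps/2\}$ is a smooth
convex domain and
\[
  \Omega\subset U\subset(1+\eps)\Omega .
\]
In the span of the first $k+2$ Neumann eigenfunctions of $U$, choose $z$ with
$\|z\|_{L^2(U)}=1$ whose restriction to $\Omega$ is orthogonal to the first $k+1$
Neumann eigenfunctions of $\Omega$. By~\eqref{eq:minmax} and the smooth case,
\begin{equation}\label{eq:chain}
  \mu_{k+2}^b(\Omega)\|z\|^2_{L^2(\Omega)}\le\|Dz\|^2_{L^2(U)}
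  \le\mu_{k+2}^b(U)\le\lambda_k^b(U)\le\lambda .
\end{equation}
For $0<t\le1$ put
$N(t):=\int_{tU}|z|^2\dd x=t^3\int_U|z(ty)|^2\dd y$. Since $tU\subset U$ and
$\nabla|z|^2=2\Re(\ov zDz)$, differentiation gives
\[
  tN'(t)=\int_{tU}\big(3|z|^2+2\Re(\ov z\;x\cdot Dz)\big)\dd x
  \le C:=3+4\sqrt\lambda\,\sup_{x\in\Omega}|x| .
\]
Now $N(1)=1$ and $(1+\eps)^{-1}U\subset\Omega$, so
\[
  \|z\|^2_{L^2(\Omega)}\ge N\big((1+\eps)^{-1}\big)\ge1-C\log(1+\eps).
\]
The constant $C$ does not depend on $\eps$. Inserting this bound
into~\eqref{eq:chain} and letting $\eps\to0$ completes the proof.\qed

\begin{remark}
The dimension enters this section only through the constant $C$ and the final
count. If $\bA(x)=Mx$ on $\dR^d$ with a real matrix $M$, then
$K_a:=\p_a-\ii(Ma)\cdot x$ commutes with every $D_j$, and $\cW$ has real dimension
$d$. The same three steps thus give $\mu_{k+\lceil d/2\rceil}\le\lambda_k$ for
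every constant magnetic field and every bounded convex domain in $\dR^d$. For
$d=2$ this is a second proof of Theorem~\ref{thm:1}.
\end{remark}

\end{document}
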